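\documentclass[12pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\mZ{\mathbb{Z}}\def\mQ{\mathbb{Q}}\def\mF{\mathbb{F}}\def\mC{\mathbb{C}}
\def\CA{{\mathcal A}}\def\CB{{\mathcal B}}\def\CG{{\mathcal G}}\def\CH{{\mathcal H}}
\def\CI{{\mathcal I}}\def\CL{{\mathcal L}}\def\CM{{\mathcal M}}\def\CO{{\mathcal O}}
\def\CQ{{\mathcal Q}}\def\CW{{\mathcal W}}\def\CY{{\mathcal Y}}
\def\fp{{\mathfrak p}}\def\fq{{\mathfrak q}}\def\bN{{\bf N}}
\def\Tor{{\rm Tor}}\def\Hom{{\rm Hom}}\def\End{{\rm End}}\def\Lie{{\rm Lie}}
\def\Gal{{\rm Gal}}\def\Tr{{\rm Tr}}\def\rk{{\rm rk}}\def\lng{{\rm lg}}
\def\perf{{\rm perf}}\def\sep{{\rm sep}}\def\dR{{\rm dR}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}

\begin{document}
\title{Uniform bounds for the purely inseparable points and the separable $p$-torsion of an abelian variety over a function field}
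\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a semistable abelian variety of dimension $g$ over the function field $K$ of a curve of genus $\gamma$ in characteristic $p$. We show that if $A$ is isogenous to an abelian variety with ample Hodge bundle, then $A(K^\perf)=A(K^{p^{-n}})$ for an integer $n$ depending only on $p$, $g$ and $\gamma$, and we determine when such an isogeny exists. We also compute the corank of the $p$-primary torsion subgroup of $A(K^\sep)$ and, when this group is finite, we bound its exponent linearly in the height of $A$. This makes uniform some finiteness theorems of R\"ossler and Ambrosi. The field of constants may be any perfect field.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $S$ is a smooth projective connected curve of genus $\gamma$ over $k$, with generic point $\eta$ and function field $K$. Finite, or just perfect, fields of constants are covered by extension of scalars, which changes neither $K^\sep$ nor the degree of a purely inseparable point. We fix a semiabelian scheme $\CA$ over $S$ whose generic fibre $A$ is an abelian variety of dimension $g$. Its Hodge bundle is denoted by $\omega_\CA$ and its height is $h(A):=\deg\omega_\CA$. A fibre of $\CA$ is {\it bad} if it is not proper. We call $A$ {\it positive} if it is isogenous to an abelian variety whose semiabelian model has an ample Hodge bundle. For an abelian group $\Gamma$, we denote by $\Tor_p(\Gamma)$ its $p$-primary torsion subgroup and we put $V_p(\Gamma):=\Hom(\mQ_p/\mZ_p,\Gamma)\otimes\mQ$.

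For curves over finite fields, R\"ossler \cite[Th. 1.1 and 1.2]{R} gave conditions under which $A(K^\perf)$ is finitely generated and $\Tor_p(A(K^\sep))$ is finite. Our main result replaces finiteness by uniform bounds.

\begin{theor}\label{THA}
There is an integer $n_0$, depending only on $p$, $g$ and $\gamma$, with the following properties.

{\rm (a)} If $\Tor_p(A(K^\sep))$ is finite, then its exponent is at most $p^{n_0}(h(A)+1)$.

{\rm (b)} If $A$ is positive, for instance if $A$ is ordinary and $\Tor_p(A(K^\sep))$ is finite, then $$A(K^\perf)=A(K^{p^{-n_0}}).$$

{\rm (c)} Suppose that every non-zero abelian subvariety of $A$ has a bad fibre. Then the hypotheses of {\rm (a)} and {\rm (b)} are satisfied, and their conclusions hold with $$p^{n_0}\le (p(\gamma+1))^{c(g)},$$ where $c(g)$ is effectively computable and depends only on $g$.
\end{theor}

Elliptic curves show that these bounds have the right shape. Let $A$ be a non-isotrivial elliptic curve. Then $A^{(p^n)}$ has height $p^nh(A)$ and a separable point of order $p^n$, so linear growth in (a) is optimal. If $u\in K\setminus K^p$, a point of $A$ with abscissa $u^{1/p^n}$ is purely inseparable of degree $\ge p^n$ over a separable extension of $K$ of degree $\le2$ and of genus $O(p^n)$. So $p^{n_0}$ must grow at least linearly with $\gamma$, the genus cannot be replaced by the gonality, and (take quadratic twists) semistability cannot be dropped. When $A$ has a factor without bad fibres our $n_0$ is not effective, and we do not know whether it can be taken independent of $p$.

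The next two theorems say exactly when the hypotheses of (a) and (b) hold. Let $E$ be the centre of $\End_K(A)\otimes\mQ$. The primes $\fp$ of $E$ above $p$ correspond to the minimal idempotents $e_\fp$ of $E\otimes\mQ_p$. For $s\in S$ we define the {\it $\fp$-rank}
$$f_\fp(s):=\dim_{\mQ_p}e_\fp V_p(\CA(\bar s)).$$

\begin{theor}\label{THB}
{\rm (a)} We have
$$V_p(A(K^\sep))=\bigoplus_{f_\fp\ {\rm constant\ on}\ S}e_\fp V_p(A(\bar K)).$$
Thus $\Tor_p(A(K^\sep))$ is infinite if and only if some $f_\fp$ is constant and non-zero.

{\rm (b)} Suppose that $A$ is geometrically simple, that $\Tr_{\bar K|k}(A_{\bar K})=0$ and that $\Tor_p(A(K^\sep))$ is infinite. Then $\CA$ is an abelian scheme and $g$ is a composite number.
\end{theor}

\begin{theor}\label{THC}
The following conditions are equivalent:
\begin{itemize}
\item[{\rm (a)}] $A$ is positive;
\item[{\rm (b)}] there is a purely inseparable isogeny $A\to B$ such that $B$ has an ample Hodge bundle;
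\item[{\rm (c)}] for every $C$, the infinitesimal subgroup schemes $G\subseteq A$ with $h(A/G)\le C$ have bounded order;
\item[{\rm (d)}] no semiabelian scheme isogenous to $\CA$ contains a non-zero $p$-divisible group over $S$ with connected fibres.
\end{itemize}
They hold if every non-zero abelian subvariety of $A$ has a bad fibre. They imply the finiteness of $\Tor_p(A(K^\sep))$, and are equivalent to it if $A$ is ordinary. If $k=\bar\mF_p$, they hold if and only if $f_\fp(\eta)>0$ for all $\fp$.
\end{theor}

Let us compare these statements with earlier work, in which the constants are algebraic over $\mF_p$. Helm \cite{He} showed that both finiteness properties can fail for abelian varieties without isotrivial factors. Ambrosi \cite{Am} proved that, over a finitely generated field, an abelian variety all of whose simple factors have positive rank has a finitely generated group of perfect points if and only if no non-zero idempotent of $\End(A)\otimes\mQ_p$ kills $A[p^\infty]^{\rm et}$. This is the last condition of Theorem \ref{THC}. So Theorem \ref{THA} (b) makes Ambrosi's theorem uniform over curves, in its whole range. It also follows that $A$ is positive under the hypotheses of either part of \cite[Th. 1.1]{R}. D'Addezio \cite[Th. 1.1.3]{DA} proved, over finitely generated fields, that the separable $p$-primary torsion is finite if $\End(A)\otimes\mQ_p$ is a division algebra or if there is no factor of Albert type IV. None of these theorems gives a uniform bound.

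Theorem \ref{THB} (a) turns \cite[Th. 1.2 (h)]{R} into a necessary and sufficient condition, and Theorem \ref{THB} (b) extends \cite[Th. 1.2 (a), (g)]{R}, which excludes $g\le2$. Theorem \ref{THC} extends to all curves a theorem of Yuan \cite{Yu} on the projective line over a finite field. Obstructions to the ampleness of Hodge bundles are discussed in \cite{Ch} and \cite{Pos}.

Let $G_\CA$ be the largest multiplicative subgroup scheme of the kernel of Frobenius on $\CA$ (see \cite[Th. 2.1]{R}). Put $\CA_0:=\CA$ and $\CA_{i+1}:=\CA_i/G_{\CA_i}$. The introduction of \cite{R} asks, for any perfect field of constants, when this sequence stops.

\begin{cor}\label{corseq}
The sequence $(\CA_i)$ stops if and only if no $f_\fp$ is constant and non-zero. It then stops after at most $gn_0$ steps.
\end{cor}

Finally, the following examples show that Theorem \ref{THB} (b) is optimal, and that \cite[Th. 1.1 (a) and Th. 1.2 (e)]{R} become false for general fields of constants.

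\begin{prop}\label{propex}
For every $p$ there are $S$ and a geometrically simple $A$, with $\Tr_{\bar K|k}(A_{\bar K})=0$ and $\Tor_p(A(K^\sep))$ infinite, of each of the following kinds:

{\rm (a)} $k=\bar\mF_p$ and $g$ is any given composite number;

{\rm (b)} $k=\overline{\mF_p(t)}$, the group $A(K^\perf)$ is finitely generated of positive rank, and no abelian variety isogenous to $A$ has an \'etale endomorphism whose degree is a positive power of $p$.
\end{prop}

{\bf Outline of the paper.} R\"ossler and Yuan repeatedly divide $\CA$ by subgroup schemes whose Lie algebras have non-negative degree. For Theorem \ref{THC} we also divide by subgroup schemes whose Lie algebras have moderately negative degree. If the process stops, the Hodge bundle is ample. If not, the height grows at most linearly along it, and an argument of Tate \cite[Prop. 12]{Ta} produces a $p$-divisible group over $S$. Theorem \ref{THB} is proved over $\bar\mF_p$ by the method of \cite{R}. It is then transferred to any $k$ by means of $\ell$-adic monodromy; the difficulty is that new endomorphisms may appear in every specialisation.

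For Theorem \ref{THA} we first reduce to abelian varieties whose height is bounded linearly in $\gamma$ and the number of bad fibres. If there are no bad fibres, we conclude by noetherian induction. This step needs arbitrary fields of constants, even if one only cares about finite ones. If there are bad fibres, an inseparable point of large degree gives a long infinitesimal arc in $\CA$, and we construct a theta function of small level vanishing on sums of this arc. The idea of playing the bad fibres against a bound for the height is due to Hindry and Silverman \cite{HS}. It was carried out in higher dimension, for rational torsion and small points in characteristic $0$, by Looper and Yap \cite{LY} and by Gao and Gu \cite{GG}. We use Bost's slope method \cite{Bo} and a zero estimate in the style of Philippon \cite{Ph}.

Section \ref{sIR} lists the intermediate results. They are proved in sections \ref{sP1} and \ref{sP2}, after a study of finite flat group schemes in section \ref{sFF}. The three theorems are proved in sections \ref{sC} to \ref{sA}. The appendices contain specialisation lemmata, the zero estimate and the examples.

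{\bf Notation.} All abelian varieties over $K$ are semistable. We write $\CB$ for the semiabelian model of $B$; homomorphisms extend uniquely to these models. Similarly, if $G\subseteq B$ is infinitesimal, its closure $\CG\subseteq\CB$ is finite and flat, and $\CB/\CG$ is the model of $B/G$ \cite[Lemma 4.10]{R}. We denote by $\Delta\subset S$ the reduced divisor of bad points of $A$ and by $\delta$ its degree. These are isogeny invariants. The letter $F$ denotes Frobenius morphisms, and $\mu,\mu_{\max},\mu_{\min}$ are slopes of vector bundles.

We use the following facts, for which see \cite{MB} and \cite[V]{FC}. We have $h(A)=h(A^\vee)\ge0$. The variety $(A\times A^\vee)^4$ has a principal polarisation. Over the function field of a curve over a finite field, there are only finitely many semistable abelian varieties of given dimension and bounded height (Zarhin's finiteness theorem; see also \cite[\S5]{R}). Over a finitely generated field, $V_\ell(A)$ is semisimple with commutant $\End(A)\otimes\mQ_\ell$ for $\ell\ne p$ (Tate's conjecture, proved by Zarhin and Mori).

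\section{Intermediate results}\label{sIR}

\subsection{Inseparable points, multiplicative subgroups and arcs}\label{ss1}

Let $I(A)$ be the supremum of the degrees $[K(x):K]$ for $x\in A(K^\perf)$. The only purely inseparable extension of $K$ of degree $p^n$ is $K^{p^{-n}}$, so $I(A)\le p^n$ means that $A(K^\perf)=A(K^{p^{-n}})$. Let $J(A)$ be the supremum of the orders of the elements of $\Hom_S(\CM,\CA)$, where $\CM$ runs through the finite flat infinitesimal multiplicative group schemes over $S$.

\begin{lemma}\label{lemred}
Let $\Phi$ be either $I$ or $J$.

{\rm (a)} We have $\Phi(A\times B)=\max(\Phi(A),\Phi(B))$. If there is an isogeny $A\to B$ of degree $N$, then $\Phi(A)\le N\Phi(B)$. A finite separable extension of $K$ does not decrease $\Phi(A)$.

{\rm (b)} There is a $B$ isogenous to $A$ with $h(B)\le 8p^g(2\gamma+\delta)$ and $\Phi(A)\le\Phi(B)$.
\end{lemma}

Part (b) replaces the Arakelov inequality of \cite{Fa} and is only a tool here. That heights can be bounded after a $p$-power isogeny is known, see \cite{BST}. We include a proof because we need to control both the direction of the isogeny and the dependence on $\delta$.

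\begin{prop}\label{proptor}
{\rm (a)} A finite Galois stable subgroup $H\subseteq\Tor_p(A(K^\sep))$ has exponent at most $(h(A)+1)\cdot J((A/H)^\vee)$.

{\rm (b)} If $J(A)\ge p^n$, then some $B$ isogenous to $A$ with $h(B)\le h(A)$ has a point of order $p^n$ over $K^\sep$.
\end{prop}

An {\it arc of length $q\ge2$} in $\CA$ consists of a finite, possibly inseparable, cover $S'\to S$ by a smooth connected curve, a finite $S'$-scheme $\Sigma$ with a section of ideal $\CI$, and an $S'$-morphism $\Sigma\to\CA_{S'}$, such that
\begin{itemize}
\item $\CI^q=0$, the sheaf $M:=\CI/\CI^2$ is invertible, and $\CI^j/\CI^{j+1}\simeq M^{\otimes j}$ for $j<q$;
\item $q\deg M\le[S':S](2\gamma+\delta)$;
\item the morphism sends the section to zero and is a closed immersion on generic fibres.
\end{itemize}
Arcs can be pulled back to finite covers of $S'$.

\begin{lemma}\label{lemarc}
If $C\ge1$ and all arcs in $\CA$ have length $\le C$, then $I(A)\le C$ and $J(A)\le C$.
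\end{lemma}

\begin{prop}\label{propsplit}
Let $Z$ be a principally polarised abelian variety of dimension $g$ over $K$, with $\delta\ge1$ bad fibres and with all its endomorphisms defined over $K$. Let $P\ge p$ be an integer such that $h(Z)+2\gamma+\delta\le P\delta$. Then there is an isogeny $Z\to Z_1\times\dots\times Z_r$ of degree $\le P^c$ such that each $Z_i$ either has fewer than $\delta$ bad fibres or has no arc of length $>P^c$. Here $c$ is effectively computable and depends only on $g$.
\end{prop}

\subsection{The $\fp$-ranks}\label{ss2}

For any idempotent $\epsilon\in\End_K(A)\otimes\mQ_p$, put $f_\epsilon(s):=\dim\epsilon V_p(\CA(\bar s))$. Write $X_\fp:=e_\fp A[p^\infty]$, a $p$-divisible group over $K$ up to isogeny. Its dual is $X_{\bar\fp}$, where the bar is the Rosati involution.

\begin{lemma}\label{lemrank}
{\rm (a)} If every non-zero abelian subvariety of $A$ has a bad fibre, then every $f_\fp$ is non-constant and $f_\fp(\eta)>0$.

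{\rm (b)} The function $f_\epsilon$ is constant if and only if $f_\fp$ is constant for all $\fp$ with $\epsilon e_\fp\ne0$.
\end{lemma}

\begin{prop}\label{propfin}
Suppose that $k=\bar\mF_p$.

{\rm (a)} $A$ is positive if and only if no $X_\fp$ is connected.

{\rm (b)} We have $e_\fp V_p(A(K^\sep))\ne0$ if and only if $X_\fp$ is \'etale.

{\rm (c)} If $\CA$ is an abelian scheme and $f_\fp$ is constant and non-zero, then $X_\fp$ is \'etale.
\end{prop}

Part (b) is close to what is shown in \cite[\S6]{R} and \cite[\S5]{DA}.

\section{Finite flat group schemes over curves}\label{sFF}

In this section a {\it group} is a finite flat commutative group scheme over $S$ of $p$-power order, and $\lng(\CG):=\log_p|\CG|$. Subgroups are closed and flat.

\subsection{The degree of a group}

The relative dualising sheaf of a group $\CG$ is invertible and translation invariant, so it is the pull-back of a line bundle $\lambda_\CG$ on $S$. Put $d(\CG):=-\deg\lambda_\CG$. Viewing $\CO_\CG$ as a vector bundle on $S$, duality gives $\CO_\CG^\vee\simeq\CO_\CG\otimes\lambda_\CG$, and so
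\begin{equation}\label{eqd}
d(\CG)=2\mu(\CO_\CG).
\end{equation}

\begin{lemma}\label{lemd}
{\rm (a)} The function $d$ is additive in exact sequences. If $\CG\subseteq\CA$, then $h(A/G)=h(A)+d(\CG)$.

{\rm (b)} If $u:\CG\to\CG'$ is generically an isomorphism, then $d(\CG')\le d(\CG)$, with equality only if $u$ is an isomorphism.

{\rm (c)} If $\CG$ has height one, then $d(\CG)=(p-1)\deg\omega_\CG$.

{\rm (d)} We have $d(\CG)=0$ if $\CG$ is \'etale, multiplicative, or of the form $Y[p^n]$ for a $p$-divisible group $Y$ over $S$.
\end{lemma}
\begin{proof}
For (a), restrict the formula for the dualising sheaf of a composition to the zero section. Part (b) follows from \eqref{eqd}, because $\CO_{\CG'}\to\CO_\CG$ is an injection of bundles of the same rank. In (c), the bundle $\CO_\CG$ has a filtration whose graded object is the symmetric algebra of $\omega_\CG$ modulo $p$-th powers, and this has slope $\frac{p-1}2\deg\omega_\CG$. \'Etale and multiplicative groups become constant on a finite cover of $S$. Finally, $Y[p]$ and $Y[p]^{(p)}$ are both extensions built from the kernel of Frobenius and the kernel of Verschiebung, in opposite orders. Hence $d(Y[p])=p\,d(Y[p])$, and $d(Y[p])=0$.
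\end{proof}

\subsection{Small groups}

Put $c_0:=2\gamma p^g$. Call an infinitesimal group {\it small} if each of its quotients $\CQ$ satisfies $d(\CQ)\le c_0\,\lng(\CQ)$.

\begin{lemma}\label{lemsmall}
{\rm (a)} If $\CG$ is small and $\CG\to\CG'$ is generically surjective, then $\CG'$ is small.

{\rm (b)} An extension of small groups is small.

{\rm (c)} If $\CA$ has no non-zero small subgroup, then $\omega_\CA(-s)$ is globally generated for all $s\in S(k)$. In particular $\omega_\CA$ is ample.
\end{lemma}
\begin{proof}
(a) A quotient of $\CG'$ receives a generic isomorphism from a quotient of $\CG$. Apply Lemma \ref{lemd} (b).

(b) Suppose that $\CG'$ and $\CG/\CG'$ are small. Let $\CQ$ be a quotient of $\CG$ and let $\CQ'$ be the closure of the image of $\CG'$ in it. By (a), $\CQ'$ and $\CQ/\CQ'$ are small, and we conclude by additivity.

(c) Suppose that $\Lie(\CA)$ has an invertible subsheaf $M$ of degree $\ge-2\gamma$. Let $\CG\subseteq\CA$ be the group of height one whose Lie algebra is generically the $p$-Lie algebra generated by $M$. Let $\CQ$ be a quotient of $\CG$ and $r:=\lng(\CQ)\le g$. The iterates of the $p$-th power map give a generic isomorphism $\bigoplus_{i<r}M^{\otimes p^i}\to\Lie(\CQ)$. So $d(\CQ)\le2\gamma(p^r-1)\le c_0r$ and $\CG$ is small, contrary to the assumption. Hence $\Hom(\omega_\CA,\Omega_S(s+s'))=0$ for all $s,s'\in S(k)$. By Serre duality $H^1(S,\omega_\CA(-s-s'))=0$, which gives the claim.
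\end{proof}

\begin{prop}\label{propdich}
One of the following holds.

{\rm (i)} There is a purely inseparable isogeny $A\to B$ such that $\omega_\CB(-s)$ is globally generated for all $s\in S(k)$.

{\rm (ii)} There is a canonical sequence $Y_0\subsetneq Y_1\subsetneq\cdots$ of infinitesimal subgroups of $A$ such that, for $m$ large, the groups $\CY_{m+n}/\CY_m$ form a $p$-divisible group over $S$. In particular $h(A/Y_n)$ is eventually constant.

Moreover, conditions {\rm (a)} to {\rm (d)} of Theorem \ref{THC} are all equivalent to {\rm (i)}.
\end{prop}
\begin{proof}
By Lemma \ref{lemsmall} (a) and (b), $A[p^n]$ has a largest infinitesimal subgroup $G_n$ with small closure, and $pG_{n+1}\subseteq G_n\subseteq G_{n+1}$. If the $G_n$ stabilise at $G$, then $\CA/\CG$ has no non-zero small subgroup, and (i) holds.

Otherwise $p^jG_{j+1}\ne0$ for infinitely many $j$. For fixed $n$ the groups $p^jG_{n+j}$ decrease with $j$. Let $Y_n$ be their eventual value. Then $\CY_n$ is small, $Y_0=0$, $Y_1\ne0$ and $pY_{n+1}=Y_n$. Put $\CQ_n:=\CY_{n+1}/\CY_n$. Its order is that of $Y_{n+1}[p]$, so it is at most $p^{2g}$, and $d(\CQ_n)\le2gc_0$. Multiplication by $p$ induces generically surjective maps $\CQ_{n+1}\to\CQ_n$. So all the $\CQ_n$ are non-zero, and for large $n$ these maps are generic isomorphisms. From then on the integers $d(\CQ_n)$ are non-decreasing, hence eventually constant. By Lemma \ref{lemd} (b), the maps $\CQ_{n+1}\to\CQ_n$ are isomorphisms for all $n\ge m$, say. It follows that $p:\CY_{m+n+1}/\CY_{m+1}\to\CY_{m+n}/\CY_m$ is an isomorphism for all $n\geq0$, which gives (ii).

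We turn to the conditions of Theorem \ref{THC}. Clearly (i)$\Rightarrow$(b)$\Rightarrow$(a), and (ii) contradicts both (c) and (d). It remains to deduce (c) and (d) from (a). Let $\phi:A\to B$ be an isogeny with $\omega_\CB$ ample. Let $G\subseteq A$ be infinitesimal, and put $G':=G\cap\ker\phi$ and $H:=\phi(G)$. Then
$$h(A/G)=h(A/G')+d(\CG/\CG')\ge d(\CH).$$
Filter $\CH$ by the closures of the kernels $H[F^i]$. The $i$-th successive quotient $\CQ$ ($i\ge0$) has height one, and $F^i$ maps it to $\CB^{(p^i)}$, generically injectively. So $\omega_\CQ$ receives a generically surjective map from the ample bundle $F^{i,*}\omega_\CB$, and $d(\CQ)\ge1$ if $\CQ\ne0$. Thus $d(\CH)\ge\lng(\CH)/g$, which proves (c). Applying (c) to the varieties isogenous to $A$ and using Lemma \ref{lemd} (d), we obtain (d).
\end{proof}

Condition (a) passes to products and to finite extensions of $K$, while (c) passes to direct factors and descends from finite extensions. So positivity can be checked on the simple factors of $A$ over any finite extension of $K$.

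\section{Proofs of the results of subsection \ref{ss1}}\label{sP1}

\subsection{Proof of Lemma \ref{lemred}}

For (a), let $\phi$ be an isogeny of degree $N$. Then $[K(x):K(\phi(x))]\le N$ for any point $x$, and multiplication by $N$ factors through $\phi$. The other assertions of (a) are clear.

For (b), it is enough to find a purely inseparable isogeny $B\to A$ with $h(B)\le8p^ge$, where $e:=2\gamma+\delta$. Indeed, $B(K^\perf)\to A(K^\perf)$ is then bijective, so $I(A)\le I(B)$. For $J$, apply this to $A^\vee$ and dualise. This gives an isogeny from $A$ whose kernel has no non-zero multiplicative subgroup, and composition with it preserves the order of any $\CM\to\CA$.

We may therefore suppose that $h(B)\ge h(A)$ for all purely inseparable isogenies $B\to A$, and we must bound $h(A)$. Any vector bundle $W$ on $S$ satisfies
\begin{equation}\label{eqF}
\mu_{\max}(F^*W)\le p(\mu_{\max}(W)+2\gamma),\qquad \mu_{\min}(F^*W)\ge p(\mu_{\min}(W)-2\gamma).
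\end{equation}
Indeed, a bundle with $\mu_{\min}>2\gamma-1$ is globally generated, so $W$ embeds in a sum of line bundles of degree $\le\mu_{\max}(W)+2\gamma$. The second inequality is dual to the first.

We first claim that $\mu_{\max}(\Lie(\CA^\vee))\le4\gamma$. Otherwise, by \eqref{eqF}, the $p$-th power map vanishes on the maximal destabilising subbundle. This subbundle defines a group $\CG\subseteq\CA^\vee$ with $d(\CG)<0$ and with infinitesimal Cartier dual, and $(A^\vee/G)^\vee\to A$ contradicts our assumption.

Let $\omega:=\omega_\CA$. There is a bundle $\CH$ on $S$ with generic fibre $H^1_\dR(A/K)$, which contains $\omega$, satisfies $\CH/\omega\subseteq\Lie(\CA^\vee)$, and on which the Gauss--Manin connection $\nabla$ has at most simple poles along $\Delta$. For principally polarised varieties with level structure this follows from \cite[VI.1.1]{FC}. In general, apply it to $(A\times A^\vee)^4$ on a cover which is \'etale outside $\Delta$ and tame along $\Delta$, and intersect with $H^1_\dR(A/K)$.

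Let $\mu_1\ge\dots\ge\mu_g$ be the Harder--Narasimhan slopes of $\omega$, and put $\mu_{g+1}:=0$. We claim that
\begin{equation}\label{eqgap}
\mu_i\le p(\max(\mu_{i+1},4\gamma)+e)\qquad(1\le i\le g).
\end{equation}
By descending induction this gives $\mu_i\le(4p^{g+1-i}-2)e$, and so $h(A)\le8p^ge$, as required.

Suppose that \eqref{eqgap} fails for $i$, and let $N\subseteq\omega$ be the Harder--Narasimhan subbundle of rank $i$. Then $\deg N>0$. Comparing slopes, we see that the map $N\to F^*(\omega/N)$ induced by Verschiebung vanishes. So there is a group $\CG\subseteq\CA$ of height one with $\omega_\CG=\omega/N$. In the same way, the linear maps $N\to(\CH/\omega)\otimes\Omega_S(\Delta)$ and then $N\to(\omega/N)\otimes\Omega_S(\Delta)$ induced by $\nabla$ vanish. So $N_K$ is stable under $\nabla$.

Let $\psi:A\to C:=A/G$ be the quotient map. The horizontal map $\psi^*:H^1_\dR(C/K)\to H^1_\dR(A/K)$ sends $\omega_C$ onto $N_K$. Its kernel has dimension $\lng(\CG)=g-i$, because over $\bar K$ de Rham cohomology is the Dieudonn\'e module of the kernel of $p$ \cite{Od}. Counting dimensions, we get $\omega_C=(\psi^*)^{-1}(N_K)$. So $\omega_C$ is stable under $\nabla$, and the Kodaira--Spencer class of $C$ vanishes.

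Thus, for $u\in K\setminus K^p$, the derivation $d/du$ lifts to a derivation of $\CO_C$ which preserves the ideal of the origin. Its $p$-th power is a vector field vanishing at the origin, so it is zero. By Cartier descent, $C\simeq B^{(p)}$ for an abelian variety $B$ over $K$. Homomorphisms of abelian varieties descend along purely inseparable extensions, so the purely inseparable isogeny $C\to A^{(p)}$ comes from a purely inseparable isogeny $B\to A$. By Lemma \ref{lemd},
$$p\,h(B)=h(C)=h(A)+(p-1)(h(A)-\deg N)<p\,h(A).$$
This contradiction proves \eqref{eqgap}.\qed

\subsection{Proof of Proposition \ref{proptor}}

(a) Let $\CQ$ be a generically multiplicative group of height one. Then $\omega_\CQ\to F^*\omega_\CQ$ is injective, with cokernel of length $d(\CQ)$. So $d(\CQ)$ is a non-negative multiple of $p-1$, and it vanishes only if $\CQ$ is multiplicative.

The variety $B:=(A/H)^\vee$ contains the Cartier dual $G$ of $H$, and $B/G=A^\vee$. Let $\CG_i\subseteq\CB$ be the closure of $p^iG$ and put $\CQ_i:=\CG_i/\CG_{i+1}$. These are generically multiplicative groups of height one, and $\sum d(\CQ_i)=h(A)-h(B)\le h(A)$. Frobenius induces generically surjective maps $\CQ_i\to\CQ_{i+1}^{(p)}$. The closure of the generic kernel has $d\ge0$, so $d(\CQ_i)\ge p\,d(\CQ_{i+1})$ by Lemma \ref{lemd}. Let $r$ be the first index with $d(\CQ_r)=0$. Then
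$$h(A)\ge(p-1)(1+p+\dots+p^{r-1})=p^r-1,$$
and $\CG_r$ is multiplicative, hence killed by $J(B)$ if the latter is finite. This proves (a).

(b) Let $u:\CM\to\CA$ have order $\ge p^n$ and let $G$ be the image of $u_K$. A quotient of $\CM$ maps to $\CG$ by a generic isomorphism, so $d(\CG)\le0$. Thus $B:=(A/G)^\vee$ has height $\le h(A)$. It contains the Cartier dual of $G$, which is \'etale of exponent $\ge p^n$.\qed

\subsection{Proof of Lemma \ref{lemarc}}

We use Raynaud's uniformisation (\cite{BL}, \cite[II and III]{FC}). Over the completion of $K$ at $s$, we have $A^{\rm an}=\tilde A^{\rm an}/\Lambda_s$. Here $\tilde A$ is an extension of an abelian scheme by a split torus $T$ over $\widehat\CO_{S,s}$, with the same formal completion as $\CA$, and $\Lambda_s$ is a lattice of rational points, of rank $\dim T$.

Let $u:\CM\to\CA$ have order $q>1$. On a finite cover $S'$ the group $\CM$ is a product of groups $\mu_{p^j}$, and $u$ has order $q$ on one of them. This gives a generically injective map $\mu_q\to\CA_{S'}$, which is an arc of length $q$ with $M$ trivial.

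Now let $x\in A(K^\perf)$ have degree $q>1$. Let $S'$ be the normalisation of $S$ in $K(x)$ and let $\Delta'$ be the reduced preimage of $\Delta$. View $S'\times_SS'$ as an $S'$-scheme through the first projection, and let $\CI_0$ be the ideal of the diagonal. For a local parameter $u$ on $S'$, its structure sheaf is locally $\CO_{S'}[t]/(t^q)$, with $t=u_2-u_1$. Define $\Sigma$ by $\CO_\Sigma:=\sum_j\CI_0^j(j\Delta')$. This amounts to adjoining $t/u_1$ at the points of $\Delta'$. Then $M=\Omega_{S'}(\Delta')$ has degree $2\gamma-2+\delta$, and $[S':S]=q$.

The morphism $x\circ{\rm pr}_2-x\circ{\rm pr}_1$ is a closed immersion on the generic fibre, being a translate of a base change of $x$. It extends over $S'\setminus\Delta'$ by properness. It lands in an infinitesimal neighbourhood of the zero section, so its regularity at a point of $\Delta'$ can be checked after completion. There we lift $x$ to a point $\nu(u)\cdot x_0$ of $\tilde A$, where $\nu$ is a cocharacter of $T$ and $x_0$ is integral. The morphism becomes $\nu(1+t/u_1)\cdot x_0(u_2)\cdot x_0(u_1)^{-1}$, which is regular on $\Sigma$. We obtain an arc of length $q$.\qed

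\subsection{Proof of Proposition \ref{propsplit}}

Choose over $\bar K$ a symmetric rigidified line bundle $\Theta$ defining the polarisation. For an abelian subvariety $B\subseteq Z$, which is automatically defined over $K$, put $\chi(B):=h^0(B,\Theta)$. We prove the following statement, with an effective $c_1=c_1(g)$.

\begin{quote}
$(*)$ If $B$ has $\delta$ bad fibres and an arc of length $>(P\chi(B))^{c_1}$, then there is an abelian subvariety $0\ne B_1\subsetneq B$ with $\chi(B_1)\le(P\chi(B))^{c_1}$.
\end{quote}

This suffices. Indeed, let $B_2$ be the complement of $B_1$ in $B$ for the polarisation. The isogeny $B_1\times B_2\to B$ has degree $N\le\chi(B_1)^2$, and $\chi(B_1)\chi(B_2)=N\chi(B)$. Starting from $B=Z$, we reach the required factors $Z_i$ after fewer than $g$ such splittings. Finally, an isogeny $\prod Z_i\to Z$ of degree $N$ gives an isogeny of degree $\le N^{2g}$ in the other direction.

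To prove $(*)$, put $\chi:=\chi(B)$, $m:=1+6gpP\chi$ and $n:=m^2$. Thus $n$ is prime to $p\chi$ and $n>32g^2P\chi$.

{\it Step 1: sections of bounded height.} We work over a sufficiently large finite cover $S'$ of $S$. Its places $v$ are normalised so as to extend the normalised valuations of $K$, and in sums over $v$ we give $v$ the weight $e_v/[S':S]$, where $e_v$ is the ramification index. Let $\mC_v$ be a completed algebraic closure at $v$, with ring of integers $\CO_v$. For a section $\sigma$ of a power of $\Theta$ on $B$ and $x\in B(\mC_v)$, let $v(\sigma(x))$ be the valuation of $\sigma(x)$ for the canonical metric. Put
$$v_\infty(\sigma):=\inf_{x\in B(\mC_v)}v(\sigma(x))\ \le\ v_0(\sigma):=\inf_{x\in\CB(\CO_v)}v(\sigma(x)).$$
Moret-Bailly's key formula (\cite[VIII]{MB}; see \cite{dJS} for its expression by means of supremum norms) states that a non-zero $\theta\in H^0(Z,\Theta)$ satisfies
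$$\sum_vv_\infty(\theta)=-h(Z)/2.$$
The same then holds for $[m]^*\theta\in H^0(Z,\Theta^n)$ and for its transforms under the elements of finite order of the theta group of $\Theta^n$, which are isometries. These transforms span $H^0(Z,\Theta^n)$, since this representation is irreducible.

Let $W$ be the image of $H^0(Z,\Theta^n)$ in $H^0(B,\Theta^n)$. It is non-zero because $\Theta^n$ has no base points. By the above it has a basis $\sigma_1,\dots,\sigma_w$ with
\begin{equation}\label{eqbasis}
\sum_vv_\infty(\sigma_i)\ge-h(Z)/2\qquad(1\le i\le w).
\end{equation}
Let $\CL$ be the cubical extension of $\Theta^n|_B$ to $\CB_{S'}$. The elements of $W$ which are regular as sections of $\CL$ form a vector bundle $\CW$ on $S'$, and the valuation that it defines at $v$ is $v_0$.

{\it Step 2: the gain at a bad place.} Let $v$ be bad, and let $T$ and $\Lambda$ be the torus and the lattice uniformising $B$ at $v$. The valuation embeds $\Lambda$ in $X_*(T)$, and the polarisation embeds $\Lambda$ in $X^*(T)$ with index $\le\chi$. This defines a positive definite form $b$ on $X_*(T)$, of discriminant
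$$[X^*(T):\Lambda]/[X_*(T):\Lambda]\le\chi.$$
By Minkowski's theorem there is a primitive cocharacter $\nu$ with $\beta:=b(\nu,\nu)\le g\chi$.

Recall (\cite{BL}, \cite{dJS}) that the pull-back of $\Theta$ to $\tilde B^{\rm an}$ is $T$-linearised, and that its canonical metric differs from a $T$-invariant metric by a quadratic function on $X_*(T)\otimes\mathbb R$ with quadratic part $b/2$. The linearisation lifts translation by $\nu(\mu_n)\subseteq B[n]$ to an isometric action of $\mu_n$ on $W\otimes\mC_v$. As $n$ is prime to $\chi$, the commutator pairing of $\Theta^n$ is perfect on $B[n]$. Since $W$ is stable under the lifts of $B[n]$, the $n$ eigenspaces $W_j$ ($j\in\mZ/n\mZ$) of $\mu_n$ all have dimension $w/n$.

Let $\sigma\in W_j$ and $x\in\CB(\CO_v)$. The linearisation identifies $z\mapsto\sigma(x+\nu(z))$ with a Laurent series $\sum_{i\equiv j\,(n)}c_iz^i$, convergent on $\mC_v^*$, in such a way that
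$$v(\sigma(x+\nu(z)))=v\Big(\sum c_iz^i\Big)+a\,v(z)+\frac{n\beta}2v(z)^2,$$
where $a$ is independent of $x$ and $\sigma$. Taking the infimum over $v(z)=r$, we get $v(c_i)+(i+a)r+n\beta r^2/2\ge v_\infty(\sigma)$ for all $i$ and all $r\in\mQ$. Minimising in $r$ and then putting $z=1$, we find
$$v_0(\sigma)\ge v_\infty(\sigma)+\min_{i\equiv j\,(n)}\frac{(i+a)^2}{2n\beta}.$$
The mean over $j$ of $\min_{i\equiv j}(i+a)^2$ is at least $(n^2-1)/12\ge n^2/16$.

Now decompose each $\sigma_i$ into eigenvectors. The projectors do not decrease $v_\infty$, because $n$ is prime to $p$. A non-zero exterior product of $w$ eigenvectors involves each $W_j$ exactly $w/n$ times. Hence
$$v_0(\sigma_1\wedge\dots\wedge\sigma_w)\ge\sum_iv_\infty(\sigma_i)+\frac{wn}{32g\chi}.$$
At the good places the same holds without the last term. Summing over $v$ and using \eqref{eqbasis}, we obtain
\begin{equation}\label{eqslope}
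\frac{\mu(\CW)}{[S':S]}\ge\frac{n\delta}{32g\chi}-\frac{h(Z)}2>gP\delta-\frac{h(Z)}2\ge g(2\gamma+\delta).
\end{equation}

{\it Step 3: the auxiliary section.} Let $\Sigma\to\CB_{S'}$ be an arc of length $q$, let $d:=\dim B$, and consider the sum map $\Sigma^d\to\CB_{S'}$, the product being taken over $S'$. View the pull-back of $\CL$ to $\Sigma^d$ as a vector bundle on $S'$. Since $\CL$ is trivial along the zero section, this bundle is a successive extension of line bundles $M^{\otimes j}$ with $0\le j<dq$. They have degree $\le[S':S]\,g(2\gamma+\delta)$. By \eqref{eqslope}, the restriction map from $\CW$ to this bundle is not injective. So a non-zero section of $\Theta^n$ on $B$ vanishes on $\Sigma^d$. By Lemma \ref{lemzero}, either $q\le(3n)^gg!\,\chi$, or there is an abelian subvariety $0\ne B_1\subsetneq B$ with $\chi(B_1)\le(3n)^gg!\,\chi$. As $n\le(7gP^2\chi)^2$ and $P\ge2$, this proves $(*)$.\qed

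\section{Proofs of the results of subsection \ref{ss2}}\label{sP2}

{\it Proof of Lemma \ref{lemrank}.} By uniformisation at a closed point $s$, the $\End_K(A)$-module $V_p(A(\bar K))$ is an extension of $\Lambda_s\otimes\mQ_p$ by a module which surjects onto $V_p(\CA(s))$. Hence
\begin{equation}\label{eqsemi}
f_\fp(\eta)\ge f_\fp(s)+\dim e_\fp(\Lambda_s\otimes\mQ_p).
\end{equation}
If $s$ is bad for the isotypic factor to which $\fp$ belongs, the last term is positive, because the corresponding part of $\Lambda_s\otimes\mQ$ is a non-zero vector space over the corresponding factor of $E$. This proves (a).

The algebras $e_\fp(\End_K(A)\otimes\mQ_p)$ are simple. So $f_\epsilon=\sum c_\fp f_\fp$, with constants $c_\fp\ge0$ which vanish exactly when $\epsilon e_\fp=0$. Now (b) follows from \eqref{eqsemi}.\qed

\medskip
{\it Proof of Proposition \ref{propfin}.} After an isogeny, we may assume that the maximal order of $E$ acts on $A$. We descend $A$ and its endomorphisms to a curve over a finite field. All the subgroups used below are canonical, so they descend too, and Zarhin's finiteness theorem applies to the quotients. We also use the following remark. If $\lambda$ is an endomorphism of $B$ whose degree is a positive power of $p$, then $\epsilon_\lambda:=\lim_n(1-\lambda^{n!})\in\End(B)\otimes\mZ_p$ is a non-zero idempotent, whose image in $B[p^\infty]$ is $\bigcup_n\ker\lambda^n$.

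(a) If $X_\fp$ is connected, a generator of a power of $\fp$ is a purely inseparable endomorphism of $A$. The kernels of its powers violate condition (c) of Theorem \ref{THC}. Conversely, suppose that $A$ is not positive. By Proposition \ref{propdich} and Zarhin's theorem, $A/Y_i\simeq A/Y_j$ for some $i<j$. So $A/Y_i$ has a purely inseparable endomorphism $\lambda$ of degree $>1$. The annihilator of $V_p(A(\bar K))$ in $\End_K(A)\otimes\mQ_p$ is a two-sided ideal containing $\epsilon_\lambda$, so it contains some $e_\fp$.

(b) Let $H$ be the divisible part of $\Tor_p(A(K^\sep))$, ie the largest \'etale $p$-divisible subgroup of $A[p^\infty]$. The map $A\to A/H[p^n]$ is \'etale, so it induces an injection of Hodge bundles, and $h(A/H[p^n])\le h(A)$. Hence $B:=A/H[p^i]\simeq A/H[p^j]$ for some $i<j$. If $H\ne0$, we get an \'etale endomorphism $\lambda$ of $B$ with kernel $H_B[p^{j-i}]$, where $H_B$ is the image of $H$. The image of $\epsilon_\lambda$ is an \'etale $p$-divisible group containing $H_B[p]$, so it is $H_B$. The elements of $\End_K(A)\otimes\mQ_p$ which map $A[p^\infty]$ into $H$ form a two-sided ideal containing $\epsilon_\lambda$. This ideal is generated by a central idempotent, whose image must then be $H$. So $H$ is a sum of some of the $X_\fp$, which proves (b).

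(c) The group $X_\fp$ is the generic fibre of a direct factor of $\CA[p^\infty]$ of constant \'etale rank. This factor has an \'etale quotient $Q\ne0$ over $S$ \cite[II.4.9]{Me}. Let $\CB_n$ be the quotient of $\CA$ by the kernel of $\CA[p^n]\to Q[p^n]$. By Lemma \ref{lemd}, $h(B_n)=h(A)$, so $B_i\simeq B_j$ for some $i<j$. Multiplication by $p^{j-i}$ induces an \'etale isogeny $B_j\to B_i$, whose kernel is non-zero and lies in the $\fp$-component. The kernels of the powers of the resulting endomorphism of $B_j$ show that $e_\fp V_p(A(K^\sep))\ne0$. Now apply (b).\qed

\section{Proof of Theorem \ref{THC}}\label{sC}

The equivalence of (a) to (d) is Proposition \ref{propdich}, and the last assertion is Proposition \ref{propfin} (a). For the rest we use a specialisation $A_t$ as in Lemma \ref{lemspec}, with field of constants $\bar\mF_p$.

By that lemma, it suffices to prove the assertions on torsion when $k=\bar\mF_p$, where Proposition \ref{propfin} applies. If the torsion is infinite, some $X_\fp$ is \'etale, so $X_{\bar\fp}$ is connected and $A$ is not positive. If $A$ is ordinary and not positive, some $X_\fp$ is multiplicative, so $X_{\bar\fp}$ is \'etale and the torsion is infinite.

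It remains to treat bad fibres. Fix a prime $\ell\ne p$ and let $\bN$ be the Zariski closure of the image of $\Gal(K^\sep|K)$ acting on $V_\ell(A)$. It is the same for $A$ and $A_t$. Call $A$ {\it prepared} if it is simple, all its endomorphisms are defined over $K$, and $\bN$ is connected. Any $A$ is isogenous to a product of prepared varieties over a finite Galois extension of $K$. For $A$ prepared and $\tau:E\to\bar\mQ_\ell$, let $V_\tau$ be the $\tau$-eigenspace of $V_\ell(A)\otimes\bar\mQ_\ell$.

\begin{lemma}\label{lemiso}
If $A$ is prepared, each $V_\tau$ is an isotypic representation of $\bN$.
\end{lemma}
\begin{proof}
Descend $A$ to the function field of a curve over a finitely generated field, and let ${\bf G}$ be the identity component of the corresponding algebraic monodromy group. By Tate's conjecture, $V_\tau$ is semisimple and isotypic under ${\bf G}$. The group $\bN$ is normal in ${\bf G}$. Being connected, ${\bf G}$ preserves each $\bN$-isotypic component of an irreducible representation, so there is only one such component.
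\end{proof}

Suppose that every non-zero abelian subvariety of $A$ has a bad fibre. This persists over a finite Galois extension, because the largest abelian subvariety without bad fibres is Galois stable. So we may assume that $A$ is prepared. Let $s$ be a bad point of $A_t$. The quotient of $V_\ell(A_t)$ by the invariants of inertia at $s$ is $\Lambda_s\otimes\mQ_\ell$, and $\Lambda_s\otimes\mQ$ is a non-zero $E$-vector space. So inertia acts non-trivially on every $V_\tau$ and hence, by Lemma \ref{lemiso}, on every irreducible constituent. Thus every non-zero abelian subvariety of $A_t$ has a bad fibre. By Lemma \ref{lemrank} (a) and Proposition \ref{propfin} (a), $A_t$ is positive, and so is $A$.\qed

\section{Proof of Theorem \ref{THB}}\label{sB}

Suppose first that $A$ is prepared and that $\CA$ is an abelian scheme. Descend $A_t$ and its endomorphisms to a curve $S_0$ over a finite field, so that the $V_\tau$ become lisse sheaves on $S_0$. Let $E_t$ be the centre of $\End(A_t)\otimes\mQ$, and let $E'$ be the commutative semisimple algebra generated by $E$ and $E_t$. For each $\sigma:E'\to\bar\mQ_\ell$ we have a non-zero eigensheaf $V_\sigma$, which is isotypic by Tate's conjecture.

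Fix an isomorphism $\bar\mQ_\ell\simeq\bar\mQ_p$. Each $\tau$ or $\sigma$ then lies above a prime dividing $p$. By the theory of abelian varieties over finite fields, the normalised valuations of the Frobenius eigenvalues on $V_\tau$ or $V_\sigma$ at a closed point are the slopes of the corresponding factor of the $p$-divisible group at that point, slope $0$ being \'etale. Call a sheaf {\it isoclinic} if these valuations, at all closed points, take a single value.

\begin{lemma}\label{lemtrans}
If $e_\fp V_p(A(K^\sep))\ne0$ and $\tau$ lies above $\fp$, then $V_\tau$ is a direct sum of isoclinic sheaves.
\end{lemma}
\begin{proof}
By Lemma \ref{lemspec} (c) and Proposition \ref{propfin} (b), there is a prime $\fq$ of $E_t$ such that $e_\fp e_\fq\ne0$ and $X_\fq$ is \'etale. Extend $\tau$ to some $\sigma$ above $\fq$. Then $V_\sigma\subseteq V_\tau$ is isoclinic of slope $0$. By Lemma \ref{lemiso}, the evaluation map
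$$V_\sigma\otimes\Hom_\bN(V_\sigma,V_\tau)\to V_\tau$$
is surjective. The second factor is geometrically constant. Decomposing it into generalised eigenspaces of Frobenius proves the lemma.
\end{proof}

{\it Proof of} (a). We keep the above assumptions. If $e_\fp V_p(A(K^\sep))\ne0$, Lemma \ref{lemtrans} shows that $f_{e_\fp}$ is constant for $A_t$, so $f_\fp$ is constant for $A$. Conversely, suppose that $f_\fp$ is constant. By Lemma \ref{lemrank} (b) and Proposition \ref{propfin} (c), each $X_\fq$ with $e_\fp e_\fq\ne0$ is \'etale or connected. So $e_\fp V_p(A_t(K_t^\sep))$ has dimension $f_\fp(\eta)$, and the same holds for $e_\fp V_p(A(K^\sep))$. This proves (a) in this case.

If $A$ is prepared and has a bad fibre, both sides of (a) vanish, by Theorem \ref{THC} and Lemma \ref{lemrank} (a). Hence, for any $A$, statement (a) holds over some finite Galois extension $K'$ of $K$. Over $K'$, the sum of the $e_{\fp'}$ with $f_{\fp'}$ constant is Galois invariant, so it lies in $E\otimes\mQ_p$. By Lemma \ref{lemrank} (b), it is the sum of the $e_\fp$ with $f_\fp$ constant. This proves (a) over $K$.

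{\it Proof of} (b). We may assume that $A$ is prepared. By Theorem \ref{THC}, $\CA$ is an abelian scheme. The group $\bN$ is semisimple \cite[1.3.9]{De}, and it has no non-zero invariants in $V_\ell(A)$, by the Lang--N\'eron theorem. So all the irreducible constituents of the $V_\tau$ under $\bN$ have dimension $\ge2$. Choose $\fp$ with $e_\fp V_p(A(K^\sep))\ne0$, and let $E^+$ be the largest totally real subfield of $E$.

Suppose that $E^+=\mQ$. Then $\fp$ and $\bar\fp$ are the only primes above $p$. By Lemma \ref{lemtrans} and duality, every $V_\tau$ is a sum of isoclinic sheaves. So every $V_\sigma$, being isotypic, is isoclinic. Consider the ratios of two Frobenius eigenvalues at the same point on the same $V_\sigma$. The set of these numbers is stable under $\Gal(\bar\mQ|\mQ)$, so they are units at all places above $p$. As ratios of Weil numbers of the same weight, they have absolute value $1$ at all other places. They are therefore roots of unity of bounded degree, and their orders divide a fixed integer $r$. By Chebotarev's theorem, the $r$-th power of any element of $\bN$ has only one eigenvalue on each $V_\sigma$. Since $\bN$ is connected and semisimple, it is trivial, a contradiction. So $[E^+:\mQ]\ge2$.

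Let $\tau$ lie above $\fp$. If $E$ is a CM field, then $g=[E^+:\mQ]\cdot\dim V_\tau$ and $\dim V_\tau\ge2$. If $E=E^+$, then $V_\tau$ is symplectic and $g=[E^+:\mQ]\cdot\frac12\dim V_\tau$. In this case $V_\tau$ has a non-zero summand of slope $0$, and by duality one of slope $1$, so $\dim V_\tau\ge4$. In both cases $g$ is composite.\qed

\section{Proof of Theorem \ref{THA}}\label{sA}

We show that $I(A)$ is bounded in terms of $p,g,\gamma$ when $A$ is positive, and that $J(A)$ is so bounded when $\Tor_p(A(K^\sep))$ is finite. Taking for $p^{n_0}$ a common bound gives (b), and it gives (a) by Proposition \ref{proptor} (a). Let $\Phi$ be $I$ or $J$. The corresponding hypothesis on $A$ is stable under isogenies, products, passage to factors and finite separable extensions of $K$.

The Galois group acts on $\End(A_{\bar K})$ through a finite group, whose order is effectively bounded in terms of $g$. Inertia groups act unipotently, hence trivially. After an \'etale cover of $S$ of bounded degree, we may thus assume that all endomorphisms of $A$ are defined over $K$. The same is then true of all the varieties below.

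We argue, for all dimensions at once, by induction on the number $\rho\le g$ of isogeny classes of simple factors of $A$ which have a bad fibre. Choose $B$ as in Lemma \ref{lemred} (b).

If $\rho=0$, then $\CB$ is an abelian scheme of height $\le16p^g\gamma$. Lemma \ref{lembdd} bounds $I(B)$ and, together with Proposition \ref{proptor} (b), it bounds $J(B)$.

If $\rho>0$, then $\delta\ge1$. The variety $Z:=(B\times B^\vee)^4$ has height $\le64p^g(2\gamma+\delta)$, so Proposition \ref{propsplit} applies to it with $P:=65p^g(2\gamma+1)$. By Lemma \ref{lemred},
$$\Phi(A)\le\Phi(Z)\le P^c\max_i\Phi(Z_i),\qquad c=c(8g).$$
If $Z_i$ has $\delta$ bad fibres, then $\Phi(Z_i)\le P^c$ by Lemma \ref{lemarc}. Otherwise, one of the $\rho$ simple factors does not occur in $Z_i$. The induction hypothesis then applies to $Z_i$, which has dimension $\le8g$. This proves (a) and (b).

In the situation of (c), the hypotheses of (a) and (b) hold by Theorem \ref{THC}. The case $\rho=0$ then arises only for the zero variety. The induction has at most $g$ steps, and each contributes a power of $p(\gamma+1)$ whose exponent is effectively bounded in terms of $g$.\qed

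\medskip
{\it Proof of Corollary \ref{corseq}.} If no $f_\fp$ is constant and non-zero, then $J(A)\le p^{n_0}$ by Theorem \ref{THB} and the above. The kernel of $\CA\to\CA_i$ is multiplicative, so its order is at most $J(A)^g$. Hence the sequence stops after at most $gn_0$ steps.

Suppose now that $f_\fp$ is constant and non-zero. By \eqref{eqsemi}, the corresponding isotypic factor $B$ has no bad fibre. After an isogeny, $\CB[p^\infty]$ has a non-zero \'etale quotient, as in the proof of Proposition \ref{propfin} (c). So $\CB^\vee$ contains a non-zero multiplicative $p$-divisible group $Y$. For each $i$ there is a non-zero map $Y\to\CA_i$. Dividing it by a power of $p$, we may assume that it is non-zero on $Y[p]$. Thus $G_{\CA_i}\ne0$.\qed

\appendix

\section{Specialisation}

Spread out $S$, $\CA$ and the endomorphisms of $\CA$ over a finitely generated subring $R\subseteq k$. A homomorphism $t$ from $R$ to an algebraically closed field gives a curve $S_t$, with function field $K_t$, and an abelian variety $A_t$ over $K_t$.

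\begin{lemma}\label{lemspec}
If $R$ is large enough, the following hold for all $t$.

{\rm (a)} $A$ and $A_t$ have the same number of bad fibres and the same $\ell$-adic monodromy. Each $f_{e_\fp}$ has the same generic value on $S$ and $S_t$, and it is constant on $S$ if and only if it is constant on $S_t$.

{\rm (b)} $A_t$ is positive if and only if $A$ is, and $I(A_t)$ is then bounded independently of $t$.

{\rm (c)} The $\End_K(A)$-modules $\Tor_p(A(K^\sep))$ and $\Tor_p(A_t(K_t^\sep))$ are isomorphic.
\end{lemma}
\begin{proof}
(a) The assertion on monodromy is \cite[Th. 8.18.2]{Ka1}. The others follow by constructibility: after an isogeny $e_\fp$ acts on $\CA[p]$, and $p^{f_\fp}$ is the number of geometric points in the fibres of its image.

For (b) and (c), extend $t$ to a place of $k$, with valuation ring $\CO$. We may take the target of $t$ to be the residue field of $\CO$. The local ring $\CO_1$ of $S_\CO$ at the generic point of the closed fibre is a valuation ring of $K$, with residue field $K_t$.

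(b) If $A$ is positive, take $A\to B$ as in Proposition \ref{propdich} (i). Spread out this isogeny and a surjection $\CO_S(s)^{\oplus r}\to\omega_\CB$. Then $A_t$ is positive. An arc of length $q$ in $\CB_t$ gives a non-zero map from the pull-back of $\omega_{\CB_t}$ to $M$. So $\deg M\ge[S':S_t]$ and $q\le2\gamma+\delta$. Lemmata \ref{lemarc} and \ref{lemred} (a) now bound $I(A_t)$.

Conversely, let $G\subseteq A[F^n]$ be a subgroup. By properness of the Quot scheme, the quotient $\CO_\CG$ of $\CO_{\CA[F^n]}$ extends to an $\CO$-flat quotient on $S_\CO$. Over $\CO_1$ this defines the closure of $G$, so we obtain a subgroup $G_t\subseteq A_t[F^n]$ of the same order. The bundle $\CO_{\CG_t}$ is the closed fibre of the flat quotient, modulo torsion. So $h(A_t/G_t)\le h(A/G)$ by \eqref{eqd}. Thus, if $A$ violates condition (c) of Theorem \ref{THC}, so does $A_t$.

(c) Call the two groups $H$ and $H_t$. Let $\CO_2\subseteq K^\sep$ be a strict henselisation of $\CO_1$. As $A$ and $A_t$ have the same $p$-rank, $\CA[p^n]$ is over $\CO_2$ an extension of a constant group by an infinitesimal one. A point of $H[p^n]$ is determined by its image in the constant group. So it is rational over the fraction field of $\CO_2$, it extends over $\CO_2$, and it is determined by its reduction. This gives an injection $H\to H_t$.

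Write $H\simeq(\mQ_p/\mZ_p)^r\oplus H_0$ with $H_0$ finite, and choose $n$ with $p^{n-1}H_0=0$. The order of $H[p^n]$ is the sum of the degrees of those reduced irreducible components of $A[p^n]$ which are separable over $K$. The other components are curves mapping to $S$ with zero differential. For $R$ large, all these components specialise to integral curves, and zero differentials remain zero. Hence $H[p^n]=H_t[p^n]$. So $p^{n-1}H_t[p^n]$ has rank $r$, while $H_t$ contains $(\mQ_p/\mZ_p)^r$. Thus $H_t$ is the sum of this divisible group and a group killed by $p^{n-1}$, and $H=H_t$.
\end{proof}

\begin{lemma}\label{lembdd}
Fix $p$, $g$, $\gamma$ and $h$, and let $\CA/S$ run through the abelian schemes with these $p,g,\gamma$ and of height $\le h$. Then $I(A)$ is bounded for those $A$ which are positive, and the order of $\Tor_p(A(K^\sep))$ is bounded for those $A$ for which it is finite.
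\end{lemma}
\begin{proof}
Replacing $A$ by $(A\times A^\vee)^4$ and $S$ by an \'etale cover of bounded degree, we may assume that $A$ has a principal polarisation and a structure of level $3$ or $4$, prime to $p$. The determinant of the Hodge bundle is ample on the minimal compactification of the moduli space \cite[V.2]{FC}. So the pairs $(S,\CA)$ are geometric fibres of one family over a scheme $T$ of finite type over $\mF_p$ (compare \cite[\S9.2]{R}). Apply Lemma \ref{lemspec} at a geometric generic point of an irreducible closed subset of $T$. This gives the two bounds on a dense open part of that subset, and we conclude by noetherian induction.
\end{proof}

\section{A zero estimate}

The following argument is the usual one (see \cite{Ph}), applied to an infinitesimal subscheme.

\begin{lemma}\label{lemzero}
Let $B$ be an abelian variety of dimension $d\ge1$ over an algebraically closed field, $L$ an ample line bundle on $B$, and $\Sigma\subseteq B$ a finite subscheme supported at $0$. Suppose that a non-zero section $\sigma$ of $L$ pulls back to zero under the sum map $\Sigma^d\to B$. Compute degrees with respect to $L^3$. Then either $\Sigma$ has length $\le\deg B$, or there is an abelian subvariety $0\ne B_1\subsetneq B$ with $\deg B_1\le\deg B$.
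\end{lemma}
\begin{proof}
Let $D_i\subseteq B$ be the largest closed subscheme such that $\sigma$ pulls back to zero on $D_i\times\Sigma^i$. Every translate $D_i-x$ is cut out by sections of $L^3$. Indeed, let $L'$ be the pull-back of $L$ to $B\times\Sigma^i$ under the sum map followed by translation by $x$. The restriction of ${\rm pr}_1^*L^3\otimes L'^{-1}$ to $B$ is a translate of $L^2$, so it is globally generated and has no $H^1$. Hence this bundle is globally generated on $B\times\Sigma^i$. Multiplying its sections by the pull-back of $\sigma$ gives elements of $H^0(B,L^3)\otimes\CO(\Sigma^i)$, whose coefficients cut out $D_i-x$.

We have $B\ne D_0\supseteq\dots\supseteq D_d\ni0$, so $\dim D_i=\dim D_{i+1}$ for some $i<d$. Let $V$ be an irreducible component of $D_{i+1}$ of maximal dimension. Let $D$ be the scheme theoretic intersection of the $D_i-x$, for $x$ a closed point of $V$. Then $D$ contains $\Sigma$ and is cut out by sections of the very ample bundle $L^3$. A point of $D$ translates $V$ onto a component of $D_i$, so $D$ is supported on finitely many cosets of the stabiliser of $V$. The reduced identity component $B_1\ne B$ of this stabiliser is thus an irreducible component of $D$. By B\'ezout's inequality, the product of $\deg B_1$ and the length of $D$ at the generic point of $B_1$ is at most $\deg B$. If $B_1=0$, this length is at least that of $\Sigma$.
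\end{proof}

\section{Examples}

We prove Proposition \ref{propex}. Part (a) follows Helm's construction \cite{He}, and part (b) is modelled on Faltings's non-rigid family \cite{Fa}. Fix an isomorphism $\mC\simeq\bar\mQ_p$. Let $d,n\ge2$, and let $L$ be a CM field of degree $2d$ in which $p$ splits completely, with a CM type $\tau_1,\dots,\tau_d$. The embeddings $\tau$ of $L$ correspond to its primes above $p$, and we write $e_\tau$, $X_\tau$ and $f_\tau$ accordingly.

(a) Consider Kottwitz's smooth model \cite{Ko}, with level prime to $p$, of the unitary Shimura variety for $L$ with signature $(1,n-1)$ at $\tau_1$ and $(0,n)$ at the other $\tau_i$. Let $A$ be the universal abelian variety at a generic point of the special fibre. It has dimension $dn$. The groups $X_{\tau_i}$ are \'etale for $i>1$. The group $X_{\tau_1}$ has dimension $1$ and height $n$, and by the Serre--Tate theorem it comes from a universal deformation. So it is ordinary with independent Serre--Tate parameters, and it has only scalar endomorphisms over any finite separable extension.

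Hence $L$ is its own commutant in $D:=\End(\bar A)\otimes\mQ$, where $\bar A$ is the geometric fibre. In particular the centre $E$ of $D$ is a subfield of $L$. If two embeddings $\tau,\tau'$ agree on $E$, then $X_\tau$ and $X_{\tau'}$ are isogenous. Suppose that $E\ne L$. Then $\tau_1$ agrees on $E$ with another embedding, which must be $\bar\tau_1$ for reasons of dimension. So $E$ is totally real and $X_{\tau_2}$ is isogenous to its dual, which is absurd. Thus $D=L$.

By \cite[Lemma 6 and Th. 8]{Ka2} we can restrict to a curve without changing the $\ell$-adic monodromy, and so, by Tate's conjecture, without changing $D$. The resulting abelian variety is geometrically simple. It is not of CM type, so its trace vanishes. The group $X_{\tau_2}$ provides infinitely many separable torsion points.

(b) Take $d=n=2$. Let $C_1$ be a geometric component of the above integral model, and let $C_2$ be its analogue with $\tau_1$ and $\tau_2$ exchanged. These are smooth projective relative curves, since the hermitian forms are anisotropic. Let $H_1,H_2$ be the rational homology local systems of their universal abelian schemes over $\mC$. Let $H_0$ be the CM Hodge structure with signature $(0,1)$ at $\tau_1$ and $\tau_2$. Then $H_1\otimes_LH_2\otimes_LH_0^\vee$ is a polarisable variation of type $\{(-1,0),(0,-1)\}$. It defines an abelian scheme over $C_1\times C_2$, over some finite extension of $\mQ_p$.

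The geometric monodromy of $H_1\otimes_LH_2$ is absolutely irreducible over $L$, and it remains so on finite covers. So the $\ell$-adic Tate module of this abelian scheme is the tensor product of those of the two universal families, twisted by a constant character with values in $(L\otimes\mQ_\ell)^*$. After a finite extension this character is unramified. The criterion of N\'eron--Ogg--Shafarevich then gives an abelian variety $A_0$ with the same Tate module over $\mF_q(\bar C_1\times\bar C_2)$, where $\bar C_i$ is the special fibre. It has good reduction outside finitely many points.

Comparing Frobenius eigenvalues, we see that the slopes of $X_{\tau_i}$ at a closed point $(x_1,x_2)$ are those of the $\tau_i$-component of the universal family on $\bar C_i$ at $x_i$, shifted by a constant. The latter slopes are generically $0$ and $1$, so the constant vanishes. Hence each $X_\tau$ has generic slopes $0$ and $1$, and $f_{\tau_2}$ depends only on $x_2$. As in (a), $L$ is its own commutant. So $A_0$ is geometrically isogenous to a power of a simple variety $A$, whose endomorphism algebra has its centre in $L$.

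Let $k$ be an algebraic closure of $\mF_q(\bar C_2)$. Let $K$ be a finite separable extension of $k(\bar C_1)$ over which this decomposition is defined and $A$ has positive rank. The monodromy along $\bar C_1$ is infinite, so the trace of $A$ vanishes. The function $f_{\tau_2}$ is constant and non-zero on $S$. By Lemma \ref{lemrank} (b) and Theorem \ref{THB}, the group $\Tor_p(A(K^\sep))$ is infinite. On the other hand, no $X_\fp$ is \'etale or connected. This excludes an \'etale endomorphism $\lambda$ as in the statement, since $X_\fp$ would be \'etale whenever $e_\fp\epsilon_\lambda\ne0$ (see section \ref{sP2}).

Finally, the torsion of $A(K^\perf)$ is finite. Indeed, it embeds in that of a general specialisation to $\bar\mF_p$, which has zero trace, so that its torsion over the perfect closure is finite by \cite{AD}. By the Lang--N\'eron theorem, $A(K)=A(K_1)$ for a finitely generated field of definition $K_1$ with $K=K_1k$. Every $x\in A(K^\perf)$ has a multiple in $A(K_1)$, so its conjugates over $K_1^\perf$ differ from it by torsion points. Thus a fixed non-zero multiple of $A(K^\perf)$ lies in $A(K_1^\perf)$, which is finitely generated by Ambrosi's theorem \cite{Am}. So $A(K^\perf)$ is finitely generated.\qed

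\begin{thebibliography}{99}
\bibitem{Am} E. Ambrosi, {\it Perfect points of abelian varieties}, Compos. Math. 159 (2023).
\bibitem{AD} E. Ambrosi and M. D'Addezio, {\it Maximal tori of monodromy groups of $F$-isocrystals and an application to abelian varieties}, Algebr. Geom. 9 (2022).
\bibitem{BST} B. Bakker, A. N. Shankar and J. Tsimerman, {\it Finiteness of function field-valued points on exceptional Shimura varieties}, preprint (2025).
\bibitem{BL} S. Bosch and W. L\"utkebohmert, {\it Degenerating abelian varieties}, Topology 30 (1991).
\bibitem{Bo} J.-B. Bost, {\it P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres}, Ast\'erisque 237 (1996).
\bibitem{Ch} H. Cheng, {\it Non-liftability of families of abelian varieties with small $l$-adic local system}, arXiv:2604.17059.
\bibitem{DA} M. D'Addezio, {\it Parabolicity conjecture of $F$-isocrystals}, Ann. of Math. 198 (2023).
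\bibitem{De} P. Deligne, {\it La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem{Fa} G. Faltings, {\it Arakelov's theorem for abelian varieties}, Invent. Math. 73 (1983).
\bibitem{FC} G. Faltings and C.-L. Chai, {\it Degeneration of abelian varieties}, Springer, 1990.
\bibitem{GG} Z. Gao and K. Gu, {\it Uniformity in rational torsion and small points on abelian varieties}, arXiv:2608.22285.
\bibitem{He} D. Helm, {\it An ordinary abelian variety with an \'etale self-isogeny of $p$-power degree and no isotrivial factors}, Math. Res. Lett. 29 (2022).
\bibitem{HS} M. Hindry and J. Silverman, {\it The canonical height and integral points on elliptic curves}, Invent. Math. 93 (1988).
\bibitem{dJS} R. de Jong and F. Shokrieh, {\it Faltings height and N\'eron--Tate height of a theta divisor}, Compos. Math. 158 (2022).
\bibitem{Ka1} N. Katz, {\it Exponential sums and differential equations}, Ann. of Math. Studies 124, 1990.
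\bibitem{Ka2} N. Katz, {\it Space filling curves over finite fields}, Math. Res. Lett. 6 (1999).
\bibitem{Ko} R. Kottwitz, {\it Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992).
\bibitem{LY} N. Looper and J. W. Yap, {\it Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396.
\bibitem{Me} W. Messing, {\it The crystals associated to Barsotti--Tate groups}, Lecture Notes in Math. 264, 1972.
\bibitem{MB} L. Moret-Bailly, {\it Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).
\bibitem{Od} T. Oda, {\it The first de Rham cohomology group and Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. 2 (1969).
\bibitem{Ph} P. Philippon, {\it Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986).
\bibitem{Pos} {\it Positivity of Hodge bundles and rigidity of modular morphisms in positive characteristic}, arXiv:2612.10067.
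\bibitem{R} D. R\"ossler, {\it On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic II}, Algebra Number Theory 14 (2020); arXiv:1702.07142.
\bibitem{Ta} J. Tate, {\it $p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967.
\bibitem{Yu} X. Yuan, {\it Positivity of Hodge bundles of abelian varieties over some function fields}, arXiv:1808.03960.
\end{thebibliography}

\end{document}
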